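\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\dft}{def}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathfrak M}
\newcommand{\BB}{\mathfrak B}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\nm}[1]{\|#1\|_{*}}

\title{Gleason's theorem on a single unitary orbit:\\ classification and sharp stability}
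\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix ranks $r_1\geq\dots\geq r_m$ with sum $d$ and $m\geq3$, and let $w(P,\mathsf M)$ be a probability assignment on the projective measurements of $\C^d$ that have these ranks. We prove that invariance under unitaries acting on $P^\perp$ forces $w(P,\mathsf M)=\Tr(\rho P)+\gamma_{\rank P}$ with $\rho$ Hermitian. No refinements and no rank-one outcomes are needed. This determines all unitarily invariant families of projective measurements on which context independence implies the Born rule. We then find, up to absolute factors and for every choice of ranks, the best constant in the stable form of the theorem. With $s=d-r_1$, the worst ratio between the distance to such a rule and the invariance defect has order $m/\Lambda$, where
\[
\Lambda=\sum_{j\geq3}\frac{r_j}{s}\min\Bigl\{1,\frac{\log(s/r_j)}{\log(2d/s)}\Bigr\}.
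\]
The order is the same in total variation and for individual outcomes. Neither continuity nor measurability is assumed.
\end{abstract}

\section{Introduction}

Let $\HH$ be a complex Hilbert space of finite dimension $d\geq3$. A context-indexed assignment gives a probability $w(P,\mathsf M)$ to each outcome $P$ of a projective measurement $\mathsf M$. Rubin~\cite{Rubin} studied the invariance of $w(P,\cdot)$ under the group $G_P$ of unitaries that are the identity on $\ran P$, and showed that the $G_P$-orbits are labelled by the ranks of the other outcomes. On rank-one measurements, invariance then gives the Born rule through Gleason's theorem~\cite{Gleason}. On other measurements, invariance is used in~\cite{Rubin} only to express $w(P,\cdot)$ as a function of the rank profile, and the Born rule is obtained by assuming consistency under all refinements. The stability theorem of that paper bounds the variation of $w(P,\cdot)$ between contexts. It does not bound the distance from $w$ to a trace formula.

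We ask what invariance alone implies on the measurements of one rank type $r=(r_1\geq\dots\geq r_m)$, and how much of the conclusion survives when invariance is approximate.

The exact answer is that every type with at least three outcomes has its own Gleason theorem. An invariant assignment is a trace formula plus a constant depending on the rank of the outcome. We call this a shifted Born rule. For two outcomes invariance is vacuous, so the restriction $m\geq3$ is necessary.

The main result is quantitative. Put
\begin{equation}\label{eq:Lambda}
s=d-r_1,\qquad
\Lambda(r)=\sum_{j=3}^m\frac{r_j}{s}\min\Bigl\{1,\frac{\log(s/r_j)}{\log(2d/s)}\Bigr\}.
\end{equation}
An assignment with invariance defect $\delta$ is within $Cm\delta/\Lambda(r)$ of a shifted Born rule in total variation, uniformly over all measurements of type $r$. Here $C$ is absolute. For every type, this bound is attained up to an absolute factor, even if the error is measured on a single outcome. The optimal constant therefore depends on the ranks, and not just on $d$ and $m$:
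\[
\begin{array}{c|ccccc}
r&(k,k,k)&(d-2,1,1)&(k,k,1)&(1,\dots,1)&(d-s,1,\dots,1)\\ \hline
\text{order of }m/\Lambda(r)&1&\log d&d&d&s\log d/\log s
\end{array}
\]

Gleason-type theorems on restricted domains have been studied for families of qubit POVMs by Caves, Fuchs, Manne and Renes~\cite{CFMR}, and for Parseval frames of fixed length by Benedetto, Koprowski and Nolan~\cite{BKN}. The commutative model for stability is the Kalton--Roberts theorem~\cite{KR}, which also introduced the use of expanding graphs in such problems. Kania~\cite{Kania} applies it on each Boolean block of a projection lattice, with an approximating measure that depends on the block. Here one operator serves for all contexts. Several of our tools have earlier sources. Transferring a spectral gap through a Mazur map goes back to Ozawa~\cite{Ozawa} and Mimura~\cite{Mimura}; see~\cite{Tran,GJXZ} for recent Poincar\'e inequalities in Schatten classes. Isoclinic projections are used for continuity as in Christensen~\cite{Christensen}. The entropy example follows Ribe~\cite{Ribe} and Kalton and Peck~\cite{KP}. To our knowledge, the classification for general types and the formula for the optimal constant are new.

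Theorem~\ref{thm:exact} and Corollary~\ref{cor:domains} give the exact results. Sections~\ref{sec:linear} and~\ref{sec:large} contain the analytic work. Theorem~\ref{thm:stable} is the stability theorem, and Theorem~\ref{thm:sharp} shows that it is sharp.

\section{Rank types and shifted Born rules}

Write $\Gr(t)$ for the set of rank-$t$ projections on $\HH$. We identify a projection with its range when convenient. The operator, trace and Hilbert--Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$. Constants denoted by $C$, or implied by $O(\cdot)$, are absolute. The oscillation $\osc$ of a real function is its supremum minus its infimum.

\begin{definition}[Types and defects]
A \emph{type} is a tuple $r=(r_1\geq\dots\geq r_m)$ of positive integers with sum $d$ and $m\geq2$. Let $\MM_r$ be the set of projective measurements, regarded as unordered families, whose outcomes have these ranks. An \emph{assignment} on $\MM_r$ is a function $w(P,\mathsf M)\in[0,1]$, defined for $P\in\mathsf M\in\MM_r$, with $\sum_{P\in\mathsf M}w(P,\mathsf M)=1$. Its \emph{defect} is
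\[
\dft(w)=\sup\bigl\{|w(P,U\mathsf MU^*)-w(P,\mathsf M)|:P\in\mathsf M\in\MM_r,\ U\in G_P\bigr\}.
\]
\end{definition}

The group $G_P$ is transitive on the members of $\MM_r$ containing $P$~\cite[Theorem~3.1]{Rubin}. Hence $\dft(w)$ is also the supremum over $P$ of the oscillation of $w(P,\cdot)$. In particular, it vanishes exactly when $w$ is context independent.

\begin{definition}[Shifted Born rule]
A \emph{shifted Born rule} of type $r$ is a function $b(P)=\Tr(\rho P)+\gamma_{\rank P}$, where $\rho$ is Hermitian, $\Tr\rho=1$ and $\sum_j\gamma_{r_j}=0$.
\end{definition}

Any function $\Tr(AP)+\gamma'_{\rank P}$ that sums to one on measurements of type $r$ takes this form after a scalar is added to $A$. The data $\rho,\gamma$ are unique, because $\Tr(BP)$ is constant on $\Gr(t)$, $0<t<d$, only for scalar $B$.

For $m\geq3$ we put $c=r_3+\dots+r_m$. Since $s\geq2r_j$ for $j\geq3$,
\begin{equation}\label{eq:easy}
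\frac cs\cdot\frac{\log2}{\log(2d/s)}\leq\Lambda(r)\leq\frac cs.
\end{equation}
A \emph{flag} is an ordered tuple $(P_1,\dots,P_m)$ of orthogonal projections with $\rank P_j=r_j$. Let $f=(f_1,\dots,f_m)$ be bounded functions $f_j:\Gr(r_j)\to\mathbb R$. For $J\subseteq[m]=\{1,\dots,m\}$, let $\osc_J(f)$ be the oscillation of $\sum_{j\in J}f_j(P_j)$ over flags, and put $r(J)=\sum_{j\in J}r_j$. For Hermitian $A$, we write $f-A$ for the result of subtracting $\Tr(AP)$ from each function. This does not change $\osc_{[m]}$.

\begin{definition}[Pair defect]
For $\varphi:\Gr(k)\to\mathbb R$, let $\pd(\varphi)$ be the supremum of $|\varphi(x)+\varphi(x')-\varphi(y)-\varphi(y')|$ over $x\perp x'$ and $y\perp y'$ with $x+x'=y+y'$.
\end{definition}

We use three standard facts.

\emph{Gleason's theorem.} For $d\geq3$, a bounded function on $\Gr(1)$ with constant sum over orthonormal bases equals $\Tr(A\,\cdot)$ for a Hermitian $A$~\cite{Gleason,BKN}. Any two bases are joined by rotations of two basis vectors at a time, so the hypothesis holds if $\pd(\varphi)=0$.

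\emph{Principal vectors.} Two projections of equal rank $t$ have orthonormal bases $(u_i)$ and $(v_i)$ for which the spaces $\operatorname{span}(u_i,v_i)$ are mutually orthogonal. For $k\leq t$, they are therefore joined, within their span, by at most $\lceil t/k\rceil$ \emph{exchanges} $R+x\mapsto R+y$ with $x,y\in\Gr(k)$ and $R\perp x,y$.

\emph{Doubling.} Let $e$ be bounded on $[0,1]$, or on $\{0,1/s,\dots,1\}$, and suppose $|e(x+y)-e(x)-e(y)|\leq\alpha$. Then $|e(x)-xe(1)|\leq3\alpha$. Indeed, assume $e(1)=0$ and put $M=\sup|e|$. Then $|e(x)|\leq(M+\alpha)/2$ for $x\leq1/2$, and $|e(x)+e(1-x)|\leq\alpha$. Hence $M\leq M/2+3\alpha/2$.

\section{Exchanges and the exact classification}

\begin{lemma}[Transfer]\label{lem:transfer}
If $J,J'$ are disjoint and $r(J)\leq r(J')$, then $\osc_J(f)\leq\osc_{J'}(f)+\osc_{[m]}(f)$.
\end{lemma}

\begin{proof}
Any two choices of $(P_j)_{j\in J}$ lie in a common subspace of dimension $r(J)+r(J')$. Complete them to two flags that agree outside $J\cup J'$, and subtract the two sums.
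\end{proof}

For $i=1,2,3$, let $I_i=\{j\in[m]:j\equiv i\bmod 3\}$ and $a_i=r(I_i)$. Since the ranks are nonincreasing,
\begin{equation}\label{eq:groups}
a_1\geq a_2\geq a_3\geq c/3,\qquad a_2\geq s/3,\qquad a_1-r_1\leq a_2.
\end{equation}

\begin{proposition}[Reduction to one Grassmannian]\label{prop:exchange}
Let $m\geq3$ and $\osc_{[m]}(f)\leq\varepsilon$, and put $\kappa=d\varepsilon/c$. Suppose $1\leq k\leq a_2$ and $2k\leq a_2+a_3$. There is a bounded $\varphi$ on $\Gr(k)$ with $\pd(\varphi)=O(\kappa)$ such that, for every Hermitian $A$ and every $J$,
\[
\osc_J(f-A)\leq C\,\frac dk\,\bigl(\osc(\varphi-A)+\kappa\bigr).
\]
\end{proposition}

\begin{proof}
For each $P\in\Gr(a_i)$, choose a decomposition $P=\sum_{j\in I_i}P_j$ with the prescribed ranks, and put $u_i(P)=\sum_{j\in I_i}f_j(P_j)$. Another choice changes this value by at most $\varepsilon$. For $i=1,2$, $x,y\in\Gr(k)$ and $R\perp x,y$ of rank $a_i-k$, set
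\[
\partial_i(x,y;R)=u_i(R+x)-u_i(R+y).
\]
Let $W\geq x,y$ have rank $2k$, and let $R_1,R_2,W$ be mutually orthogonal. Comparing two flags with the same third group gives
\begin{equation}\label{eq:swap}
|\partial_1(x,y;R_1)-\partial_2(W-y,W-x;R_2)|\leq\varepsilon.
\end{equation}

We claim that $\partial_1(x,y;R)$ is independent of $R$ up to $O(\kappa)$. If $R_1,R_1'\perp W$ span at most $a_1-k+a_3$ dimensions, they admit a common $R_2$ in~\eqref{eq:swap}. Any two choices of $R_1\perp W$ are joined by $O(d/a_3)=O(d/c)$ such steps. For general $R,R'\perp x,y$, choose $W\perp R$ and $W'\perp R'$ of rank $2k$ containing $x$ and $y$. Their span has dimension at most $3k\leq d-(a_1-k)$, so some $R''$ is orthogonal to both. This proves the claim. The same argument applies to $\partial_2$.

Write $\approx$ for equality up to $O(\kappa)$. Fix $x_0$, and let $\varphi_i(x)=\partial_i(x,x_0;R_x)$ for any choice of $R_x$. There is room for an $R$ orthogonal to $x,y,x_0$, so the claim gives
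\begin{equation}\label{eq:potential}
\partial_i(x,y;R)\approx\varphi_i(x)-\varphi_i(y)\qquad\text{for all }R\perp x,y.
\end{equation}
For $x\perp y$, equation~\eqref{eq:swap} with $W=x+y$ shows that $\varphi_1-\varphi_2$ has nearly the same value at $x$ and $y$. As $3k\leq d$, any two members of $\Gr(k)$ are orthogonal to a third. Thus~\eqref{eq:potential} holds for both $i$ with $\varphi=\varphi_1$. Now~\eqref{eq:swap} gives $\pd(\varphi)=O(\kappa)$.

By~\eqref{eq:potential}, an exchange alters $u_i-A$ by at most $\osc(\varphi-A)+O(\kappa)$. This proves the asserted bound for $J=I_1$ and $J=I_2$. By~\eqref{eq:groups} and Lemma~\ref{lem:transfer}, it follows for subsets of $I_2$, of $I_3$ and of $I_1\setminus\{1\}$. Adding gives it for every $J\not\ni1$, and taking complements gives the rest.
\end{proof}

\begin{theorem}[Gleason's theorem on one orbit]\label{thm:exact}
Let $r$ have at least three parts. An assignment on $\MM_r$ has defect zero if and only if it is a shifted Born rule.
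\end{theorem}

\begin{proof}
If the defect is zero, put $f_j(P)=w(P,\mathsf M)$ for any $\mathsf M\ni P$. Apply Proposition~\ref{prop:exchange} with $k=1$ and $\varepsilon=0$. Gleason's theorem gives $\varphi=\Tr(A\,\cdot)$, so each $f_j-A$ is constant. The converse is immediate.
\end{proof}

Applied type by type, this describes all the invariant assignments in~\cite[Theorem~4.3]{Rubin}. It also identifies the domains that force the Born rule itself.

\begin{corollary}[Domains that force the Born rule]\label{cor:domains}
Let $\mathcal R$ be a nonempty set of types. Every context-independent assignment on $\bigcup_{r\in\mathcal R}\MM_r$ equals $\Tr(\rho P)$ for a density operator $\rho$ if and only if all of the following hold:
\begin{enumerate}
\item the graph on the occurring ranks, in which ranks from a common type are adjacent, is connected;
\item some type has at least three parts;
\item rank one occurs;
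\item the equations $\sum_j\gamma_{r_j}=0$, $r\in\mathcal R$, have only the zero solution.
\end{enumerate}
\end{corollary}

\begin{proof}
By (2) and Theorem~\ref{thm:exact}, the formula $\Tr(\rho P)+\gamma_{\rank P}$ holds on one type. It passes, with the same $\rho$, to any type sharing a rank with it. For three or more parts this follows from uniqueness, and for two parts from normalization. By (1) it holds everywhere. Condition (4) gives $\gamma=0$, and (3) gives $\rho\geq0$.

Conversely, if (1) fails, use different states on different components. If (2) fails, perturb $\Tr(P)/d$ on a single pair $\{P_0,I-P_0\}$. If (3) fails, use a $\rho$ with one slightly negative eigenvalue and all others equal. If (4) fails, add a small nonzero solution to $\Tr(P)/d$.
\end{proof}

For example, the types $(2,1,1)$ and $(2,2)$ together force the Born rule on $\C^4$. The family of all measurements with exactly $m<d$ outcomes never does, since $\gamma_t=t-d/m$ solves the equations in (4).

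\section{Nearly affine functions of matrices}\label{sec:linear}

We need two further published results. First, there is a family of $8$-regular graphs, one on $q^2$ vertices for each $q$, with a uniform spectral gap~\cite[Section~8]{HLW}. On these graphs, Hilbert-space-valued functions with $\sum_v\xi_v=0$ satisfy $\sum_v\|\xi_v\|^2\leq C\sum_{uv}\|\xi_u-\xi_v\|^2$, the last sum being over edges. Second, Ricard's theorem~\cite{Ricard} states, after rescaling, that the Mazur map $\mathcal M(B)=\sgn(B)|B|^{1/2}$ satisfies
\[
\|\mathcal M(B)-\mathcal M(B')\|_2^2\leq C\|B-B'\|_1
\]
for Hermitian matrices of every size.

\begin{lemma}[Flows bounded in two norms]\label{lem:flow}
On one of these graphs, let $z_v$ be Hermitian matrices with $\|z_v\|\leq1$ and $\sum_vz_v=0$. There are Hermitian matrices $y_e$ on oriented edges, changing sign when $e$ is reversed, such that
\[
z_v=\sum_{e\text{ leaving }v}y_e,\qquad\|y_e\|\leq C,\qquad\sum_e\|y_e\|_2^2\leq C\sum_v\|z_v\|_2^2.
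\]
\end{lemma}

\begin{proof}
Let $\psi(t)=t^2/2$ for $|t|\leq1$ and $\psi(t)=|t|-1/2$ otherwise. Let $\chi(t)=\sgn(t)\min\{|t|,|t|^{1/2}\}$, so that $\psi\leq\chi^2\leq2\psi$. The function $\chi$ is $1$-Lipschitz, and it is also a $2$-Lipschitz function of $\mathcal M(t)$. Lipschitz functions of Hermitian matrices are Lipschitz in $\|\cdot\|_2$ with the same constant.

Split $B-B'=D_1+D_2$ spectrally, where $D_2$ carries the eigenvalues in $[-1,1]$. Passing through $B'+D_2$ and using Ricard's theorem, we get
\[
\|\chi(B)-\chi(B')\|_2^2\leq C(\|D_1\|_1+\|D_2\|_2^2)\leq2C\Tr\psi(B-B').
\]
For a Hermitian family $B=(B_v)$, put $\mathcal E(B)=\sum_{uv}\Tr\psi(B_u-B_v)$. Choose $Z$ with $\sum_v\chi(B_v-Z)=0$. It exists as a minimizer of $\sum_v\Tr\widetilde\chi(B_v-Z)$, where $\widetilde\chi'=\chi$. The spectral gap yields
\[
\sum_v\Tr\psi(B_v-Z)\leq C_0\,\mathcal E(B)
\]
with $C_0$ absolute. For $\|z\|\leq1$ we have $\Tr(zX)\leq\Tr\psi(X)+\|z\|_2^2/2$, by expanding the scalar inequality in the two eigenbases. Since $\sum_vz_v=0$, it follows that
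\[
\mathcal J(B):=\frac1{2C_0}\sum_v\Tr(z_vB_v)-\mathcal E(B)\leq\frac1{4C_0}\sum_v\|z_v\|_2^2-\frac12\mathcal E(B).
\]
The function $\mathcal J$ is unchanged by adding a constant to $B$, and $\mathcal E$ is coercive modulo constants. So $\mathcal J$ has a maximizer $B$. There $\mathcal J(B)\geq\mathcal J(0)=0$, whence $\mathcal E(B)\leq(2C_0)^{-1}\sum_v\|z_v\|_2^2$. For $e$ from $v$ to $u$, put $y_e=2C_0\psi'(B_v-B_u)$. Stationarity gives the first assertion. The others follow from $|\psi'|\leq1$ and $(\psi')^2\leq2\psi$.
\end{proof}

\begin{proposition}[Linearization]\label{prop:linear}
Let $W$ be a Hilbert space, let $N,s$ be positive integers with $Ns\geq\dim W$, and let $\BB=\{X:0\leq X\leq I_W,\ \Tr X\leq s\}$. Suppose $F:\BB\to\mathbb R$ is bounded, $F(0)=0$, and
\[
\Bigl|F\Bigl(\frac1q\sum_{i=1}^qX_i\Bigr)-\frac1q\sum_{i=1}^qF(X_i)\Bigr|\leq K\qquad(X_i\in\BB)
\]
for $q=2$ and for $q=N$. Then $|F(X)-\Tr(AX)|\leq CK$ on $\BB$ for some Hermitian $A$.
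\end{proposition}

\begin{proof}
Put $\nm x=\max\{\|x\|,\|x\|_1/s\}$. The case $q=2$ makes $F$ additive on $\BB$ up to $O(K)$. By doubling, $F(\lambda X)=\lambda F(X)+O(K)$ for $0\leq\lambda\leq1$. At a cost of $O(K)$, replace $F(X)$ by $\nm XF(X/\nm X)$, which is defined for all $X\geq0$. Extend it to Hermitian $x$ by $F(x)=F(x_+)-F(x_-)$. The extension is odd and homogeneous. If $x=X-Y$ with $X,Y\geq0$, the identity $x_++Y=x_-+X$ gives
\[
F(x)=F(X)-F(Y)+O\bigl(K(\nm X+\nm Y)\bigr).
\]
Hence $F(x+y)=F(x)+F(y)+O(K(\nm x+\nm y))$. For the same reason, the hypothesis for $q=N$ holds on the unit ball of $\nm\cdot$ with error $O(K)$.

We claim that
\begin{equation}\label{eq:zerosum}
\Bigl|\sum_iF(x_i)\Bigr|\leq CK\sum_i\nm{x_i}\qquad\text{whenever }\sum_ix_i=0.
\end{equation}
After splitting terms into equal pieces and rescaling, assume $1/2\leq\nm{x_i}\leq1$. Let $\mathcal V$ be the set of all $N$-tuples of indices, and let $z_v$ be the mean of the $x_i$ in the tuple $v$. The mean of $F(x_i)$ differs by $O(K)$ from the mean of $F(z_v)$. Moreover, $\sum_vz_v=0$ and $\|z_v\|\leq1$. Since $\|x_i\|_2^2\leq s$ and cross terms cancel, $\sum_v\|z_v\|_2^2\leq|\mathcal V|s/N$.

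Add zero matrices to reach a square number of vertices, at most $4|\mathcal V|$, and apply Lemma~\ref{lem:flow}. By Cauchy--Schwarz,
\[
\sum_e\|y_e\|_1\leq C|\mathcal V|\sqrt{(\dim W)s/N}\leq C|\mathcal V|s.
\]
Thus $\sum_e\nm{y_e}=O(|\mathcal V|)$. Each $z_v$ is a sum of eight flows, and $\sum_eF(y_e)=0$ by oddness. Therefore $\sum_vF(z_v)=O(K|\mathcal V|)$, which proves~\eqref{eq:zerosum}.

We finish by the usual Hahn--Banach argument. By~\eqref{eq:zerosum}, the function
\[
x\mapsto\inf\Bigl\{\sum_i\bigl(F(x_i)+CK\nm{x_i}\bigr):\sum_ix_i=x\Bigr\}
\]
is finite and sublinear. A linear minorant satisfies $\Tr(Ax)\leq F(x)+CK\nm x$. Replacing $x$ by $-x$ gives the reverse bound.
\end{proof}

\section{Measurements with a large outcome}\label{sec:large}

We first record stability in a fixed dimension.

\begin{lemma}[Fixed dimension]\label{lem:fixed}
For each $d\geq3$ there is $C_d$ such that every bounded $\varphi$ on $\Gr(1)$ is uniformly within $C_d\pd(\varphi)$ of some $\Tr(A\,\cdot)$.
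\end{lemma}

\begin{proof}
Otherwise there are $\varphi_n$ at distance $1$ from these functions, with $|\varphi_n|\leq2$ and $\pd(\varphi_n)\to0$. Take limits along a free ultrafilter. For any unitaries $U_n$, Gleason's theorem shows that $\lim\varphi_n(U_nxU_n^*)=\Tr(Ax)$ for some $A$ with $\|A\|\leq2$. Pairs of lines at a given angle are unitarily equivalent. Hence, if $x_n$ and $z_n$ are at a fixed angle $\theta$, then $\lim|\varphi_n(x_n)-\varphi_n(z_n)|\leq4\theta$.

Let $\varphi=\lim\varphi_n$, a trace function. Choose $x_n$ with $|\varphi_n(x_n)-\varphi(x_n)|\geq1/2$, and let $x=\lim x_n$. For small $\theta$ and $x_n$ close to $x$, some line is at angle $\theta$ from both. Thus $\lim|\varphi_n(x_n)-\varphi_n(x)|\leq8\theta$. As $\theta$ is arbitrary, $\varphi_n(x_n)$ and $\varphi(x_n)$ both tend to $\varphi(x)$, a contradiction.
\end{proof}

For the rest of this section, let $t_1,\dots,t_p\leq s/2$ be positive integers with sum $s$, and assume $d\geq7s$. Let $h$ on $\Gr(s)$ and $g_j$ on $\Gr(t_j)$ be bounded functions with
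\begin{equation}\label{eq:standing}
h(P_1+\dots+P_p)=\sum_jg_j(P_j)+O(1)
\end{equation}
for all orthogonal tuples. Put
\[
\Lambda'=\sum_{j=1}^p\frac{t_j}s\min\Bigl\{1,\frac{\log(s/t_j)}{\log(2d/s)}\Bigr\}\leq1.
\]
Our aim is to approximate $h$ by a trace function within $O(1/\Lambda')$.

Divide the indices into two groups of total ranks $k$ and $s-k$, with $s/3\leq k\leq s/2$. To do so, take a part of size at least $s/3$ if there is one. Otherwise add parts until their sum first reaches $s/3$.

\begin{lemma}[Regularization]\label{lem:regular}
There are continuous functions $\widetilde h,\widetilde g_j$ satisfying~\eqref{eq:standing} with $h-\widetilde h=O(1)$.
\end{lemma}

\begin{proof}
For $x\in\Gr(k)$, let $\varphi(x)$ be the sum of the $g_j$ in the first group, evaluated on a chosen decomposition of $x$. Then
\[
h(R+x)-h(R+y)=\varphi(x)-\varphi(y)+O(1).
\]
Applying this twice to $h(R'+x+x')-h(R'+z+z')$, with $R',z,z'$ fixed and orthogonal to $x+x'$, gives $\pd(\varphi)=O(1)$. Let $V:\C^3\otimes\C^k\to\HH$ be an isometry. By Lemma~\ref{lem:fixed}, the function $q\mapsto\varphi(V(q\otimes I)V^*)$ on rank-one projections of $\C^3$ is within $O(1)$ of $\Tr(Aq)$, where $\|A\|\leq M:=\sup|\varphi|+C$.

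Suppose $x,y\in\Gr(k)$ have all principal angles at most $\theta\leq\pi/4$. Place their pairs of principal vectors in mutually orthogonal three-dimensional spaces. In each space choose a line at angle $\theta$ from both vectors, and let $z$ be the sum of these lines. Each of the pairs $(x,z)$ and $(y,z)$ is the image, for a suitable $V$, of two lines at angle $\theta$ in $\C^3$. Thus $|\varphi(x)-\varphi(y)|\leq C+4M\theta$. Nearby members of $\Gr(s)$ are joined by three such exchanges. Taking $\theta$ small shows that $h$ has oscillation $O(1)$ on all sufficiently small balls. A partition of unity gives a continuous $\widetilde h=h+O(1)$.

Put $H(P_1,\dots,P_p)=\widetilde h(\sum_jP_j)$ on the compact space of orthogonal tuples. By Hahn--Banach, continuous $\widetilde g_j$ exist provided
\begin{equation}\label{eq:marginals}
\int H\,d\nu_+-\int H\,d\nu_-=O(1)
\end{equation}
for all probability measures $\nu_\pm$ having the same $j$th marginal for every $j$. Convolving both with an approximate identity on the unitary group, we may assume that they have positive continuous densities.

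Draw $N$ tuples independently from each measure. For each $j$, match the two samples so as to minimize the total distance between matched $j$th components. The matching depends only on those components, and the mean distance tends to zero as $N\to\infty$. Now, successively for $j=1,\dots,p$, replace each matched pair $P_j^+,P_j^-$ by one projection $Q$. We take $Q$ nearest to $P_j^+$ among the rank-$t_j$ projections orthogonal to the already replaced components of both tuples. The resulting two families consist of orthogonal tuples, and they have identical multisets of $j$th components. The $g_j$ cancel, so the averages of $H$ over the two families differ by $O(1)$.

To obtain~\eqref{eq:marginals}, it remains to show that the replacements move a uniformly chosen component by $o(1)$ in probability. We use induction on $j$. Let $U^\pm$ be the spans of the original first $j-1$ components of a matched pair of tuples. Given all $j$th components, $U^+$ and $U^-$ are independent. The law of $U^+$ has bounded density with respect to the invariant measure on subspaces of $(P_j^+)^\perp$, with a bound independent of $N$. Since $2\dim U^+\leq d-t_j$, an invariantly distributed $U^+$ almost surely meets a fixed subspace of the same dimension trivially. By invariance, applied to the projection of $U^-$ into $(P_j^+)^\perp$, the probability that the least angle between $U^+$ and $U^-$ is below $\beta$ tends to zero with $\beta$, uniformly in $N$.

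By induction, the replaced spans are close to $U^\pm$. Outside an event of arbitrarily small probability, their least angle is therefore bounded below. The projection $P_j^+$ is asymptotically orthogonal to each of them, and hence to their sum. So $Q-P_j^+\to0$ in probability, as required.
\end{proof}

From now on $h$ and the $g_j$ are continuous. Fix a subspace $E$ of codimension $s$. The next lemma removes the orthogonality constraint by using $E^\perp$ as an ancilla.

\begin{lemma}[Random dilation]\label{lem:dilation}
There are Borel functions $G$ and $G_j$, defined on positive operators on $E$ of rank at most $s$ and $t_j$ respectively, which vanish at $0$, grow at most linearly, and satisfy the following.
\begin{enumerate}
\item The difference $G(S)-h(S)$ is constant on rank-$s$ projections $S\leq E$.
\item If $\rank(Y+Y')\leq s$, then $G(Y+Y')=G(Y)+G(Y')+O(1+\|Y+Y'\|)$.
\item For $Y=\sum_jY_j$, the difference $G(Y)-\sum_jG_j(Y_j)$ is $O(1)$ if $\|Y\|\leq1$, and $O(s\|Y\|)$ otherwise.
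\end{enumerate}
\end{lemma}

\begin{proof}
For a contraction $T:\C^t\to E$ with $t\leq s$, let
\[
V_T=T+\Theta(I-T^*T)^{1/2},
\]
where $\Theta:\C^t\to E^\perp$ is a Haar-distributed isometry. Then $V_T$ is an isometry, and the law of $V_TV_T^*$ depends only on $t$ and $Y=TT^*$. Define $G(Y)=\E h(V_TV_T^*)$ using $t=s$, and $G_j(Y)=\E g_j(V_TV_T^*)$ using $t=t_j$. Subtract the values at $0$. Assertion (1) is immediate.

Suppose $T=[T_1,\dots,T_p]$ is a contraction. The $j$th block of $V_T$ has the law of $V_{T_j}$: its $E^\perp$-component has Gram matrix $I-T_j^*T_j$ and a unitarily invariant law. Averaging~\eqref{eq:standing} proves (3) for $\|Y\|\leq1$. Distributing spectral pieces over the two groups of indices, we obtain
\begin{equation}\label{eq:two}
G(Y+Y')=G(Y)+G(Y')+O(1)\quad\text{if }\rank Y\leq k,\ \rank Y'\leq s-k,\ Y+Y'\leq I.
\end{equation}

To prove (2) for contractions, let $W=W_1\oplus W_2\oplus W_3$ contain the range of $Y+Y'$, with summands of dimensions $k$, $k$ and $s-2k\leq k$. Consider a list of at most six positive operators on $W$, each of rank at most $k$, with sum $Z\leq I$. Given two of them, $TT^*$ and $T'T'^*$ with $k$ columns each, multiply $[T,T']$ on the right by a unitary so that its last $k$ columns become orthogonal to a prescribed $W_i$. This preserves the sum of the pair. By~\eqref{eq:two}, it changes the sum of their $G$-values by $O(1)$.

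Boundedly many such eliminations leave at most three nonzero operators $Z_1,Z_2,Z_3$, with $Z_2+Z_3$ supported on $W_2\oplus W_3$. Two more uses of~\eqref{eq:two} show that the $G$-values of the original list sum to $G(Z)+O(1)$. Split each of $Y,Y'$ into three pieces and apply this to $Y$, $Y'$ and $Y+Y'$. This gives (2) when $Y+Y'\leq I$.

Doubling now gives $G(\lambda Y)=\lambda G(Y)+O(1)$ for contractions $Y$ and $0\leq\lambda\leq1$. For $\|Y\|>1$, define $G(Y)=\|Y\|G(Y/\|Y\|)$ and $G_j(Y)=G(Y)$. Then $G(Y)=\tau G(Y/\tau)+O(\tau)$ whenever $\tau\geq\max\{1,\|Y\|\}$, which proves (2) in general. Finally, $G_j=G+O(1)$ on the domain of $G_j$. Rescaling each of the $p\leq s$ terms proves the remaining case of (3).
\end{proof}

Let $\BB=\{X:0\leq X\leq I_E,\ \Tr X\leq s\}$ and $\alpha=1/48$. A \emph{column with source} $X\in\BB$ is a centred complex Gaussian vector with covariance $\alpha X/s$. For $0\leq\omega\leq s$, put
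\[
\Gamma_\omega(X)=\E\,G(TT^*),
\]
where $T$ has $\omega$ independent columns with source $X$. Let $\nu=\lceil\log_2(2d/s)\rceil$ and $N=2^\nu$.

\begin{lemma}[Gaussian averaging]\label{lem:gauss}
For $q=2$ and $q=N$, and all $X_1,\dots,X_q\in\BB$,
\[
\frac1q\sum_i\Gamma_s(X_i)-\Gamma_s\Bigl(\frac1q\sum_iX_i\Bigr)=O(1/\Lambda').
\]
\end{lemma}

\begin{proof}
\emph{Tails.} Let $T$ have $s$ independent columns with arbitrary sources, possibly zero. For a unit vector $v$, the covariance of $Tv$ has norm at most $\alpha/s$ and trace at most $\alpha$. Hence $\E\exp(24s\|Tv\|^2)\leq e^s$. A $1/2$-net of the sphere with at most $25^s$ points gives
\[
\Pr(\|T\|^2>u)\leq e^{s(5-6u)}\leq e^{-su}\qquad(u\geq1).
\]
Consequently $s\,\E[\|T\|^2;\|T\|>1]\leq1$. Let $U$ be a fixed unitary, and divide $TU=[T_1,\dots,T_p]$ into blocks of widths $t_j$. Lemma~\ref{lem:dilation}(3) yields
\begin{equation}\label{eq:gaussian}
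\E\,G(TT^*)=\sum_j\E\,G_j(T_jT_j^*)+O(1).
\end{equation}
Likewise, Lemma~\ref{lem:dilation}(2) and doubling give
\begin{equation}\label{eq:width}
\Gamma_\omega(X)=\frac\omega s\,\Gamma_s(X)+O(1).
\end{equation}

\emph{Two sources.} Let $T,T'$ be independent, with $\omega=\lfloor s/2\rfloor\geq s/3$ columns each and sources $X,X'$. Each matrix $T_\pm=(T\pm T')/\sqrt2$ has independent columns with source $(X+X')/2$, and $T_+T_+^*+T_-T_-^*=TT^*+T'T'^*$. Lemma~\ref{lem:dilation}(2) and~\eqref{eq:width} prove the case $q=2$, with error $O(1)$.

Now fix $X_1,\dots,X_N$. For a function $\Phi$ on $\BB$, put
\[
\Delta(\Phi)=\frac1N\sum_i\Phi(X_i)-\Phi\Bigl(\frac1N\sum_iX_i\Bigr).
\]
Iterating the case $q=2$ gives $\Delta(\Gamma_s)=O(\nu)$. We improve this by using all the parts at once.

\emph{Bundles.} Round each $t_j$ down to a power of two. Let $n_\omega$ indices receive the value $\omega$, and put $\lambda=\min\{\nu,\lfloor\log_2n_\omega\rfloor\}$. Arrange at least half of these indices into disjoint \emph{bundles} of size $2^\lambda$. For a bundle $\beta$, write $\omega_\beta,\lambda_\beta$ for its parameters, and put $\mu_\beta=\omega_\beta2^{\lambda_\beta}/s$. Define
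\[
\Phi_\beta(X)=\sum_{j\in\beta}\E\,G_j(T_jT_j^*),
\]
where each $T_j$ has $\omega_\beta$ independent columns with source $X$. Let $\varepsilon_\beta$ be the supremum, over all choices of $2^{\lambda_\beta}$ sources, of the absolute difference between the mean of their $\Phi_\beta$-values and $\Phi_\beta$ of their mean.

Take any set of bundles, and choose sources separately for each bundle in it. Give each index of such a bundle $\omega_\beta$ columns from one of its sources, and set all other columns to zero. Let $U$ act within each chosen bundle as a Fourier matrix tensored with $I_{\omega_\beta}$. Each affected block of $TU$ then has $\omega_\beta$ independent columns whose source is the mean of the sources of that bundle. Compare~\eqref{eq:gaussian} for $I$ and for $U$, and average over cyclic permutations of the sources in each bundle. The signed differences that define the $\varepsilon_\beta$ then sum to $O(1)$ over the chosen set. Treating positive and negative differences separately gives
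\[
\sum_\beta\varepsilon_\beta=O(1).
\]
For $\lambda_\beta\geq1$, the $N$ sources can be averaged in $\lceil\nu/\lambda_\beta\rceil$ rounds of size $2^{\lambda_\beta}$, with repeated sources in the last round if necessary. Hence
\begin{equation}\label{eq:rounds}
\sum_\beta\lambda_\beta|\Delta(\Phi_\beta)|\leq2\nu\sum_\beta\varepsilon_\beta=O(\nu).
\end{equation}

Next use one source $X$ throughout a set of bundles. Equations~\eqref{eq:gaussian} and~\eqref{eq:width} show that the sum of $\Phi_\beta(X)-\mu_\beta\Gamma_s(X)$ over that set is $O(1)$. Separating signs again gives
\[
\sum_\beta|\Delta(\Phi_\beta)-\mu_\beta\Delta(\Gamma_s)|=O(1).
\]
Combine this with~\eqref{eq:rounds}, with $\lambda_\beta\leq\nu$, and with $\Delta(\Gamma_s)=O(\nu)$. The result is
\begin{equation}\label{eq:rate}
|\Delta(\Gamma_s)|\Bigl(1+\sum_\beta\mu_\beta\lambda_\beta\Bigr)=O(\nu).
\end{equation}

\emph{Counting.} We have $\nu\Lambda'\leq2\sum_j(t_j/s)\min\{\nu,\log_2(s/t_j)\}$. Put $\sigma=s/\omega\geq2$. The indices rounded to $\omega$ contribute at most $2(n_\omega/\sigma)\min\{\nu,\log_2\sigma\}$ to the last sum. If $n_\omega\geq\sqrt\sigma$, then $\lfloor\log_2n_\omega\rfloor\geq\frac14\log_2\sigma$. The contribution is then at most $16$ times the sum of $\mu_\beta\lambda_\beta$ over the bundles of width $\omega$. Otherwise it is at most $2\sigma^{-1/2}\log_2\sigma$. These latter bounds sum to $O(1)$, because $\sigma$ runs through a geometric progression. Thus $\nu\Lambda'=O(1+\sum_\beta\mu_\beta\lambda_\beta)$, and~\eqref{eq:rate} finishes the proof.
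\end{proof}

\begin{proposition}[Stability with a large outcome]\label{prop:core}
For bounded functions satisfying~\eqref{eq:standing}, there is a Hermitian $A$ with $h(S)=\Tr(AS)+O(1/\Lambda')$ on $\Gr(s)$.
\end{proposition}

\begin{proof}
Put $K=1/\Lambda'$. By Lemma~\ref{lem:regular}, we may assume continuity. Lemma~\ref{lem:gauss} and Proposition~\ref{prop:linear} show that $\Gamma_s$ is within $O(K)$ of a trace function on $\BB$.

Let $S\leq E$ have rank $s$. Apply Proposition~\ref{prop:linear} to $G$ on $W=\ran S$ with $N=1$, using Lemma~\ref{lem:dilation}(2). It gives $G(Y)=\Tr(A_SY)+O(1+\|Y\|)$ for all positive $Y$ supported there. For $s$ columns with source $S$ we have $\E TT^*=\alpha S$. Hence $\Gamma_s(S)=\alpha G(S)+O(1)$. Constants on $\Gr(s)$ are trace functions. We conclude that $h$ is within $O(K)$ of a trace function on every subspace of codimension at least $s$.

It remains to join these approximations. Let $\|B\|_{(s)}$ be the sum of the $s$ largest singular values. For Hermitian $B$ on a space of dimension at least $2s$,
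\begin{equation}\label{eq:kyfan}
\max_{\rank S=s}|\Tr(BS)|\leq\|B\|_{(s)}\leq4\max_{\rank S=s}|\Tr(BS)|.
\end{equation}
Indeed, the negative eigenvalues among the top $s$ have total modulus at most that of the bottom $s$. So the positive ones among the top $s$ sum to at most twice the maximum. The same holds for $-B$.

Write $\HH=H_1\oplus H_2\oplus H_3$ with $\dim H_i\geq2s$, and let $A_{ij}$ approximate $h$ on $H_i\oplus H_j$. By~\eqref{eq:kyfan}, the two resulting compressions to $H_i$ differ by $O(K)$ in $\|\cdot\|_{(s)}$. Form $A$ from the off-diagonal blocks of the $A_{ij}$ and either choice of each diagonal block. After subtracting $\Tr(A\,\cdot)$, the function $h$ is $O(K)$ on each $H_i\oplus H_j$.

Given $S\in\Gr(s)$, choose $W_i\subseteq H_i$ of dimension $2s$ with $S\leq W=W_1\oplus W_2\oplus W_3$. Since $d\geq7s$, some $B$ approximates $h$ on $W$ within $O(K)$. By~\eqref{eq:kyfan}, its compressions to the spaces $W_i\oplus W_j$ have norm $O(K)$. The operator $B$ is the sum of these three compressions minus its three diagonal blocks. Thus $\|B\|_{(s)}=O(K)$, and $h(S)=O(K)$.
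\end{proof}

\section{The stability theorem}

\begin{proposition}[Approximate frame functions of any type]\label{prop:frame}
Let $m\geq3$ and $\osc_{[m]}(f)\leq\varepsilon$ with $\varepsilon>0$. There is a Hermitian $A$ such that $\osc_J(f-A)\leq C\varepsilon/\Lambda(r)$ for every $J\subseteq[m]$.
\end{proposition}

\begin{proof}
Assume $\varepsilon=1$, and write $\Lambda=\Lambda(r)$.

Suppose first that $d\geq7s$. Up to an added constant, $h(S)=-f_1(I-S)$ satisfies~\eqref{eq:standing} with the functions $f_2,\dots,f_m$. If $r_2\leq s/2$, Proposition~\ref{prop:core} applies with $\Lambda'\geq\Lambda$.

If $r_2>s/2$, put $L=\lfloor s/c\rfloor$. For a rank-$c$ projection $x$ with a given decomposition into ranks $r_3,\dots,r_m$, let $v(x)$ be the corresponding sum of the $f_j$. Then $h(R+x)-h(R+y)=v(x)-v(y)+O(1)$. Consider orthogonal projections $x_0,\dots,x_L$, where $x_0$ has rank $s-Lc$ and the others have rank $c$. The quantity
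\[
h(x_0+\dots+x_L)-\sum_{l=1}^Lv(x_l)
\]
depends only on $x_0$, up to $O(L)$. To see this, exchange either of two given lists $x_1,\dots,x_L$, one term at a time, for a third list orthogonal to both and to $x_0$. Therefore $h/L$ satisfies~\eqref{eq:standing} for the parts consisting of $L$ copies of $r_3,\dots,r_m$, together with $s-Lc$ if it is positive. All these parts are at most $s/2$, and now $\Lambda'\geq L\Lambda$.

In both cases, Proposition~\ref{prop:core} gives an $A$ with $\osc_{\{1\}}(f-A)=O(1/\Lambda)$. Since $r_1\geq s$, Lemma~\ref{lem:transfer} handles every $J\not\ni1$, and complements handle the rest.

Suppose now that $d<7s$. Take $k=\max\{1,\lfloor d/42\rfloor\}$. By~\eqref{eq:groups}, Proposition~\ref{prop:exchange} applies, with $d/k\leq84$. By~\eqref{eq:easy}, $\kappa=d/c\leq7/\Lambda$. It suffices to find $A$ with $\osc(\varphi-A)=O(\kappa)$.

For $d<42$, use Lemma~\ref{lem:fixed}. Otherwise, choose a splitting $S=x+x'$ into rank-$k$ projections for each $S\in\Gr(2k)$, and put $h(S)=\varphi(x)+\varphi(x')$. Apply Proposition~\ref{prop:core} to $h/\kappa$ with the two parts $k,k$. Here $14k\leq d\leq84k$, so $\Lambda'$ is bounded below by an absolute constant. Thus $h=\Tr(A\,\cdot)+O(\kappa)$. Comparing $h(x+z)$ and $h(y+z)$, with $z\perp x,y$, gives the required bound.
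\end{proof}

\begin{theorem}[Stability on one orbit]\label{thm:stable}
Let $r$ have $m\geq3$ parts, and let $w$ be any assignment on $\MM_r$. There is a shifted Born rule $b$ such that
\[
\sup_{\mathsf M\in\MM_r}\sum_{P\in\mathsf M}|w(P,\mathsf M)-b(P)|\leq C\,\frac m{\Lambda(r)}\,\dft(w).
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:exact}, we may assume $\delta=\dft(w)>0$. Fix $\mathsf M^0\in\MM_r$. Choose a context $\mathsf M_P$ for each outcome $P$, taking $\mathsf M_P=\mathsf M^0$ when $P\in\mathsf M^0$. Put $f(P)=w(P,\mathsf M_P)$. Then
\[
\sum_{P\in\mathsf M}|w(P,\mathsf M)-f(P)|\leq m\delta.
\]
So Proposition~\ref{prop:frame} applies with $\varepsilon=2m\delta$. Let $e(P)=f(P)-\Tr(AP)$. Separating positive and negative terms gives
\[
\sum_j|e(P_j)-e(P_j^0)|\leq Cm\delta/\Lambda(r)
\]
for every flag $(P_j)$ and every ordering $(P_j^0)$ of $\mathsf M^0$ as a flag. Average over these orderings. This replaces $e(P_j^0)$ by the mean $\gamma'_{r_j}$ of $e$ over the rank-$r_j$ outcomes of $\mathsf M^0$. The function $b(P)=\Tr(AP)+\gamma'_{\rank P}$ sums to one on $\mathsf M^0$, hence on all of $\MM_r$. It is the required rule.
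\end{proof}

\section{Explicit assignments attaining the bound}

Let $C_\infty(r)$ be the least constant such that
\[
\inf_b\ \sup_{P\in\mathsf M\in\MM_r}|w(P,\mathsf M)-b(P)|\leq C_\infty(r)\dft(w)
\]
for all assignments $w$, where $b$ ranges over shifted Born rules. Define $C_1(r)$ in the same way, using the sum over outcomes as in Theorem~\ref{thm:stable}.

\begin{theorem}[The optimal constant]\label{thm:sharp}
For every type with $m\geq3$ parts,
\[
\frac1C\,\frac m{\Lambda(r)}\leq C_\infty(r)\leq C_1(r)\leq C\,\frac m{\Lambda(r)}.
\]
\end{theorem}

\begin{proof}
Only the first inequality remains. There are assignments of positive defect, and each is at least half its defect away from every context-independent rule. So $C_\infty(r)\geq1/2$.

Let $f$ be a bounded function on outcomes whose sum over measurements has oscillation at most $\varepsilon>0$. Suppose that $f$ has uniform distance at least $\Delta$ from all functions $\Tr(AP)+\gamma_{\rank P}$. After subtracting a constant, $|\sum_{P\in\mathsf M}f(P)|\leq\varepsilon$. For small $\tau>0$,
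\[
w(P,\mathsf M)=\frac1m+\tau\Bigl(f(P)-\frac1m\sum_{Q\in\mathsf M}f(Q)\Bigr)
\]
is an assignment. Its defect is at most $\tau\varepsilon/m$, and its distance from shifted Born rules is at least $\tau(\Delta-\varepsilon/m)$. Hence
\begin{equation}\label{eq:lower}
3C_\infty(r)\geq C_\infty(r)+1\geq m\Delta/\varepsilon.
\end{equation}
We use three choices of $f$.

\emph{A point perturbation.} The indicator of one outcome has $\varepsilon=1$ and $\Delta\geq1/2$. Thus $C_\infty(r)\geq m/6$.

\emph{Two dominant outcomes.} Suppose $r_2>c$. Fix $E\in\Gr(r_2)$ and put $\xi(t)=t|t|/r_2$. Let $f(P)=\xi(\Tr(EP)-r_2/2)$ on ranks $r_1,r_2$, and $f=0$ on the smaller ranks. On $[-r_2/2,r_2/2]$, the function $\xi$ is odd, increasing and $1$-Lipschitz. Since $\Tr E(P_1+P_2)\in[r_2-c,r_2]$, we can take $\varepsilon=c$.

Choose isometries $V,V'$ from $\C^{r_2}$ with orthogonal ranges and $VV^*=E$. Let $P_\pm$ be the range projections of $(\sqrt3V\pm V')/2$. Then
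\[
\tfrac12(P_++P_-)=\tfrac34E+\tfrac14V'V'^*.
\]
The corresponding averages of $f$ are $r_2/16$ and $r_2/8$. Thus $\Delta\geq r_2/32$.

If $d<2s$, then $1/\Lambda(r)\leq2s/c=2(1+r_2/c)$ by~\eqref{eq:easy}. These two examples therefore settle that case.

\emph{Relative entropy.} Suppose $d\geq2s$, so that $r_1>r_2$. Put $n=\lfloor d/s\rfloor$, and write $I=E_1+\dots+E_n$ with orthogonal projections of rank at least $s$. For a nonzero projection $P$, define
\[
\pi_P(l)=\frac{\Tr(E_lP)}{2\Tr P}+\frac1{2n},\qquad
\eta(P)=(\Tr P)\KL(\pi_P\,\|\,u),
\]
where $u$ is uniform on $\{1,\dots,n\}$ and $\KL$ is relative entropy. Set $f=\eta$ on ranks $r_2,\dots,r_m$, and $f(P)=-\eta(I-P)$ on rank $r_1$.

For a flag, put $S=I-P_1$ and $\theta_j=r_j/s$. Since $\pi_S=\sum_{j\geq2}\theta_j\pi_{P_j}$, we have
\[
\sum_jf(P_j)=s\sum_{j\geq2}\theta_j\KL(\pi_{P_j}\,\|\,\pi_S).
\]
Each relative entropy is nonnegative. It is at most $\min\{\log(2d/s),\log(1/\theta_j)\}$, because $\pi_{P_j}/\pi_S\leq\min\{2n,1/\theta_j\}$. After weighting by $\theta_j$, the bounds for $j\geq3$ sum to $\Lambda(r)\log(2d/s)$. If $\theta_2\leq1/2$, the weighted bound for $j=2$ is no larger than this sum, since $\theta_j\leq\theta_2\leq\sum_{j\geq3}\theta_j$. Otherwise use $\theta_2\log(1/\theta_2)\leq c/s$ and~\eqref{eq:easy}. We may therefore take
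\[
\varepsilon=3s\Lambda(r)\log(2d/s).
\]

Choose isometries $V_l:\C^s\to\ran E_l$, and put $V_l'=n^{-1/2}\sum_{l'}e^{2\pi ill'/n}V_{l'}$. The two families of rank-$s$ projections $V_lV_l^*$ and $V_l'V_l'^*$ have the same sum. On the second family $\eta=0$. On the first,
\[
\eta=s\Bigl(\frac{n+1}{2n}\log\frac{n+1}2-\frac{n-1}{2n}\log2\Bigr).
\]
The expression in parentheses is positive for $n\geq2$ and asymptotic to $\frac12\log n$. Hence $\Delta\geq s\log(2d/s)/C$, and~\eqref{eq:lower} completes the proof.
\end{proof}

\section{Scope and interpretation}

Complementary-unitary invariance is enough to produce the trace formula on each orbit with at least three outcomes. Comparisons between types, such as refinements, have three remaining tasks: to identify the operators on different orbits, to remove the rank-dependent constants, and to enforce positivity. Corollary~\ref{cor:domains} says exactly when they succeed.

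The optimal stability constant has three sources. The factor $m$ converts an error per outcome into an error per measurement. A second loss occurs when two outcomes occupy almost the whole space, so that the orbit is nearly binary. A logarithmic loss occurs when one outcome dominates, and it is offset by the entropy of the remaining ranks. Theorem~\ref{thm:sharp} shows that these account for the whole constant, up to absolute factors.

We have not computed those factors, and Lemma~\ref{lem:fixed} does not give an explicit value. The approximating rule in Theorem~\ref{thm:stable} is normalized but is not asserted to be nonnegative. Even at defect zero, $\rho$ need not be positive on a general orbit. Orbits of POVMs and infinite-dimensional spaces are not treated here.

\end{document}
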